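# A short proof that double groupoids model homotopy 2-types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cegarra, Heredia and Remedios proved that geometric realization and their homotopy double groupoid $\Pi$ are mutually quasi-inverse equivalences between the homotopy category of double groupoids with filling condition and that of 2-types. We give a direct proof from textbook facts. One path fibration computes the homotopy groups of a realization. The nerve of $\Pi X$ is obtained from an iterated Čech nerve by taking components. A double groupoid $G$ is compared with $\Pi|G|$ by coning off rows and columns.

## 1. Introduction

Let $\mathbf{DG}$ be the category of double groupoids satisfying the filling condition. Let $\mathrm{Ho}(\mathbf{DG})$ be its localization at the double functors that induce isomorphisms on the algebraically defined homotopy groups. A *2-type* is a space with $\pi_i=0$ for all $i\ge 3$ at every base point. The 2-types span a full subcategory $\mathrm{Ho}(2\text{-types})$ of $\mathrm{Ho}(\mathbf{Top})$, the localization of all spaces at the weak homotopy equivalences. The remaining definitions are recalled in §2.

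**Theorem** (Cegarra–Heredia–Remedios [CHR, Theorem 7.1]). *Geometric realization $G\mapsto |G|$ and the homotopy double groupoid $X\mapsto \Pi X$ induce functors between $\mathrm{Ho}(\mathbf{DG})$ and $\mathrm{Ho}(\mathbf{Top})$. These restrict to mutually quasi-inverse equivalences*
$$\mathrm{Ho}(\mathbf{DG})\simeq \mathrm{Ho}(2\text{-types}).$$

**Previous work.** Algebraic models of 2-types go back to the crossed modules of Mac Lane and Whitehead [MW] and include the 2-groupoids of Moerdijk and Svensson [MS]. Blanc and Paoli [BP1, BP2] model 2-types by weakly globular double groupoids, using total décalage and a left adjoint to the double nerve. These results concern restricted classes of double groupoids.

For the theorem as stated, the only proof I know is that of [CHR]. It has the following parts.

- The axioms for $\Pi X$ are checked by explicit homotopies, with twenty cases for the interchange law.
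- The diagonal nerve is shown to be a Kan complex by a case analysis, and its homotopy groups are computed.
- A bihomotopy relation on bisimplicial sets is developed and used to construct a left adjoint $P$ to the double nerve.
- The unit of this adjunction is shown to be a 2-equivalence, using the codiagonal $\overline W$ and the theorem comparing $\overline W$ with the diagonal.
- Finally, $P\operatorname{Dec}SX$ is compared with $\Pi X$ by further explicit homotopies.

**What is new.** The theorem and its two functors are those of [CHR]. The contribution is the proof, which replaces the steps above by three constructions.

1. A Kan fibration with contractible total space and a groupoid as fibre gives all the homotopy groups of $|G|$ at once (§3).
2. The nerve of $\Pi X$ consists of homotopy classes of maps from products of two stars to $X$. This gives all the double groupoid axioms at once. The maps themselves form an iterated Čech nerve $TX$, which for 2-types gives natural weak equivalences $X\leftarrow|\operatorname{diag}TX|\to|\Pi X|$ (§4).
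3. An elementary enlargement $\widetilde G$ of $G$ gives natural weak equivalences $G\leftarrow\widetilde G\to\Pi|G|$ (§5).

No result of [CHR] is used, nor any other model of 2-types. The adjunction and the characterization of Kan diagonal nerves in [CHR] are not needed, and we do not reprove them.

Some underlying ideas are classical. The fibration is a two-variable form of the simplicial path space [S2]; for fibrations of double groupoids in general, see [C]. Resolving by Čech nerves goes back at least to [S1], and forming multiple groupoids from iterated fibre products underlies Loday's work [L].

## 2. Definitions and tools

### Double groupoids

A double groupoid $G$ is a groupoid object in small groupoids. It has objects, horizontal arrows, vertical arrows and squares. We draw a square as
$$\begin{array}{ccc} a&\xrightarrow{\ f\ }&b\\ {\scriptstyle u}\big\downarrow&&\big\downarrow{\scriptstyle v}\\ c&\xrightarrow{\ g\ }&d\end{array}$$
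with top $f$, bottom $g$, left side $u$ and right side $v$. (The pictures in [CHR] are rotated by $180^\circ$.)

A *corner* from $a$ to $d$ is a pair $(u,g)$ with $u:a\to c$ vertical and $g:c\to d$ horizontal. A *filler* of it is a square with left side $u$ and bottom $g$. The *filling condition* says that every corner has a filler. By inverting squares, any two adjacent sides can then be completed to a square.

For $G\in\mathbf{DG}$ and an object $a$, the homotopy groups are defined in [CHR] as follows.

- $\pi_0G$ is the set of objects, with two objects identified when there is a corner from one to the other.
- $\pi_1(G,a)$ is the set of corners from $a$ to $a$, where $(u,g)\sim(u',g')$ if they have fillers with the same top and the same right side. The product is $[u_1,g_1]\circ[u_2,g_2]=[uu_2,g_1g]$, where $u$ and $g$ are the left side and bottom of a square with top $g_2$ and right side $u_1$.
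- $\pi_2(G,a)$ is the group, under vertical composition, of squares whose four sides are identities of $a$.
- $\pi_i(G,a)=0$ for $i\ge3$.

The proof of Proposition 1 will show that these are well defined. A *weak equivalence* is a double functor inducing bijections on $\pi_0$ and on all $\pi_i(-,a)$.

The nerve $NG$ is the bisimplicial set whose $(p,q)$-simplices are the grids of composable squares with vertices $x_{ij}$, for $i\in[p]=\{0,\dots,p\}$ and $j\in[q]$. *Row $j$* of a grid is the horizontal string $x_{0j}\to\dots\to x_{pj}$. *Column $i$* is the vertical string $x_{i0}\to\dots\to x_{iq}$. Directing all arrows the other way, as in [CHR], gives a naturally isomorphic bisimplicial set, by inversion.

For fixed $q$, the simplicial set $N_{\bullet,q}G$ is the nerve of a groupoid $\mathcal H_q(G)$ whose objects are columns. For fixed $p$, the simplicial set $N_{p,\bullet}G$ is the nerve of a groupoid $\mathcal V_p(G)$ whose objects are rows. The realization of $G$ is $|G|=|\operatorname{diag}NG|$.

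A *cone* on a string $x_0\to\dots\to x_n$ in a groupoid is an object $c$, the apex, together with arrows $c\to x_i$, the legs, that commute with the string. Since arrows are invertible, *every arrow into $x_k$ is the $k$-th leg of exactly one cone*.

### The construction $\Pi X$

The objects of $\Pi X$ are the paths $u:I\to X$. There is a unique horizontal arrow $u\to u'$ if $u(1)=u'(1)$, and a unique vertical arrow $u\to u'$ if $u(0)=u'(0)$. There are no other arrows.

A square with vertices $u_{00},u_{10},u_{01},u_{11}$ is a homotopy class, relative to the boundary, of maps $I^2\to X$ whose four sides, read counterclockwise from the origin, are
$$u_{00},\quad \bar u_{10},\quad u_{11},\quad \bar u_{01}.$$
Here a bar reverses a path.

Representatives of two composable squares share two consecutive sides. They are composed by gluing along these sides and reparametrizing the resulting disc in a fixed way. This respects homotopy classes, since relative homotopies glue. The identity square of an arrow is obtained by folding $I^2$ onto the two paths involved. Formulas are given in [CHR, §4]. We use only that these operations are natural in $X$ and give squares with the correct vertices.

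### Standard facts

Write $\Delta^n$ for the topological simplex and $SX$ for the singular complex. Besides elementary homotopy theory, we use the following.

**(F1)** A map of bisimplicial sets that is a weak equivalence in one variable, for each value of the other, induces a weak equivalence of diagonals [GJ, §IV.1]. The trisimplicial version follows by first taking the diagonal in the other two variables. Also, $|\operatorname{diag}Z|$ is naturally the space glued from one prism $\Delta^p\times\Delta^q$ for each element of $Z_{p,q}$. The simplex of $x\in Z_{n,n}$ is the diagonal of its prism [Q, §1].

**(F2)** The realization of a Kan fibration is a Serre fibration. The natural maps $A\to S|A|$ and $|SX|\to X$ are weak equivalences. Every morphism $X\to X'$ of $\mathrm{Ho}(\mathbf{Top})$ is represented by a zigzag $X\leftarrow|SX|\to X'$ [GJ, §§I.10, I.11, II.1].

**(F3)** The nerve identifies categories with the simplicial sets satisfying the Segal condition $A_n\cong A_1\times_{A_0}\dots\times_{A_0}A_1$. Hence it identifies double categories with the bisimplicial sets satisfying this condition in both variables. Equivalences of categories give weak equivalences, and a category with an initial object has contractible nerve [S1]. The nerve of a groupoid has the same components as the groupoid, has the automorphism groups as fundamental groups, and has no higher homotopy. A functor of groupoids that lifts arrows with prescribed source gives a Kan fibration.

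**(F4)** If $(A,K)$ and $(B,K)$ are CW pairs, a homotopy equivalence $A\to B$ that is the identity on $K$ is a homotopy equivalence relative to $K$ [H, Proposition 0.19].

The *Čech nerve* of a map of sets $A\to B$ has the $(q+1)$-fold fibre power of $A$ over $B$ in degree $q$. If the map is onto, this is the nerve of a groupoid equivalent to the discrete groupoid $B$. Its projection to $B$ is then a weak equivalence.

## 3. The homotopy groups of $|G|$

**Proposition 1.** *For $G\in\mathbf{DG}$ there are natural isomorphisms $\pi_i(G,a)\cong\pi_i(|G|,a)$ for all $i\ge 0$. Hence $|G|$ is a 2-type, and a double functor $F$ is a weak equivalence if and only if $|F|$ is.*

*Proof.* Fix $a$, and let $B$ be the nerve of the undercategory $a\downarrow\mathcal V_0(G)$. An element $y\in B_q$ is a column $\bar y$ together with a cone on it with apex $a$. Define a bisimplicial set $E$ by
$$E_{\bullet,q}=\coprod_{y\in B_q}N\big(\bar y\downarrow\mathcal H_q(G)\big).$$
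So an element of $E_{p,q}$ consists of an element $y\in B_q$, a grid $x\in N_{p,q}G$, and a cone with apex $\bar y$ on the string of columns of $x$. Let $r:E\to NG$ send it to $x$.

Undercategories have initial objects. By (F1) and (F3), the map $\operatorname{diag}E\to B$ is therefore a weak equivalence, and $|\operatorname{diag}E|$ is contractible.

*Step 1: $\operatorname{diag}r$ is a Kan fibration.* A cone is freely determined by any one leg. So for each $k\in[p]$, restriction to column $k$ gives a bijection
$$E_{p,q}\;\cong\;N_{p,q}G\times_{N_{0,q}G}E_{0,q}.\tag{1}$$

The simplicial set $E_{0,\bullet}$ is the nerve of a groupoid $\mathcal E$. Its objects are the corners starting at $a$. An arrow $(u,g)\to(u',g')$ is a square with top $g$, bottom $g'$ and left side $u'u^{-1}$, and $r$ sends this arrow to its right side.

Given $(u,g)$ and a vertical arrow $v$ starting at the target of $g$, choose a square with top $g$ and right side $v$. If its left side is $w$ and its bottom is $g'$, it is an arrow $(u,g)\to(wu,g')$ over $v$. By (F3), $E_{0,\bullet}\to N_{0,\bullet}G$ is a Kan fibration.

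Now let $(e_i)_{i\ne k}$ be a horn in $\operatorname{diag}E$ lying over $x\in N_{n,n}G$. Index the rows and columns of $e_i$ by $[n]\setminus\{i\}$. Every $e_i$ has a column $k$, and these columns form a horn in $E_{0,\bullet}$ over column $k$ of $x$. Fill that horn over column $k$ of $x$. By (1), the filler extends to an element $e\in E_{n,n}$ over $x$. For $i\neq k$, the elements $d_ie$ and $e_i$ lie over the same grid and agree on column $k$. By (1) they are equal.

*Step 2: the fibre.* All legs of a cone on a string of identities coincide. So by (1) the fibre of $\operatorname{diag}r$ over $a$ is $N\Omega$, where $\Omega\subset\mathcal E$ consists of the corners from $a$ to $a$ and the arrows with right side $1_a$. By definition,
$$\operatorname{Aut}_\Omega(1,1)=\pi_2(G,a).$$

Suppose that fillers $\alpha,\alpha'$ witness $(u,g)\sim(u',g')$. Stacking the vertical inverse of $\alpha$ on top of $\alpha'$ gives an arrow $(u,g)\to(u',g')$ of $\Omega$. Conversely, let $\beta$ be such an arrow, and choose a filler $\alpha$ of $(u,g)$. Stacking $\alpha$ on top of $\beta$ gives a filler of $(u',g')$ with the same top and right side as $\alpha$. Thus $\sim$ is isomorphism in $\Omega$, and
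$$\pi_0\Omega=\pi_1(G,a).\tag{2}$$

*Step 3: the exact sequence.* By (F2) and the contractibility of the total space, the connecting maps $\pi_i(|G|,a)\to\pi_{i-1}(|N\Omega|,(1,1))$ are bijections for $i\ge1$. They are natural in $(G,a)$, and they are homomorphisms for $i\ge2$. This proves the claim for $i\geq2$.

For $i=1$, the loop that follows $u$ and then $g$ lifts to the edge path $(1,1)\to(u,1)\to(u,g)$. So the inverse of the connecting map sends $[u,g]$ to this loop. It respects products, because the square used to define the product is a homotopy between the paths "$g_2$ then $u_1$" and "$u$ then $g$".

For $i=0$, every component of $|G|$ contains an object, and a corner gives a path. Conversely, if an object $b$ lies in the component of $a$, then the fibre over $b$ is nonempty by path lifting. Its vertices are corners from $a$ to $b$. ∎

## 4. The nerve of $\Pi X$

Let $Y_p$ be the star obtained from $[p]\times I$ by collapsing $[p]\times\{0\}$ to a point $o$. Identify $[p]$ with its set of tips. Put $[-1]=\emptyset$ and $Y_{-1}=\{o\}$. For $p,q\ge-1$ define
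$$C_{p,q}=Y_p\times Y_q,\qquad K_{p,q}=([p]\times Y_q)\cup(Y_p\times[q])\subset C_{p,q}.$$
These pairs are functorial for *all* maps of the sets $[p]$ and $[q]$, monotone or not. Each $C_{p,q}$ is contractible.

For $p,q\ge0$, the space $K_{p,q}$ is a complete bipartite graph. Its edge $ij$ runs from $(i,o)$, through the pair of tips $(i,j)$, to $(o,j)$. A map $K_{p,q}\to X$ is thus a matrix of paths $u_{ij}$ in which $u_{ij}(0)$ depends only on $i$ and $u_{ij}(1)$ only on $j$. The space $C_{1,1}$ is a disc with boundary $K_{1,1}$. We identify it with $I^2$, matching the four edges with the four sides as in §2.

Define
$$T_{p,q,n}=\{F:\Delta^n\times C_{p,q}\to X\ \mid\ F(z,k)\text{ is independent of }z\text{ for each }k\in K_{p,q}\},$$
where $F$ is continuous. For $p,q,n\ge0$ these sets form a trisimplicial set $TX$, natural in $X$. Let
$$Q_{p,q}=\pi_0(T_{p,q,\bullet}).$$
This is the set of maps $C_{p,q}\to X$ modulo homotopy relative to $K_{p,q}$. In particular, $Q_{1,1}$ is the set of squares of $\Pi X$.

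**Lemma 2.** *Let $p,q\ge0$.*

*(a) Restriction identifies an element of $Q_{p,q}$ with a matrix of paths $(u_{ij})$ as above, together with an arbitrary square of $\Pi X$ on each $2\times2$ block of adjacent entries.*

*(b) If $X$ is a 2-type, then $T_{p,q,\bullet}\to Q_{p,q}$ is a weak equivalence.*

*Proof.* Form $D$ from $K_{p,q}$ by attaching, for $1\le i\le p$ and $1\le j\le q$, a copy $D_{ij}$ of the disc $C_{1,1}$ along the four edges indexed by $\{i-1,i\}\times\{j-1,j\}$. Taking the discs in decreasing order of $i+j$, we can collapse each $D_{ij}$ through the edge $ij$, which by then lies on no other disc. What remains is the tree formed by the edges $i0$ and $0j$. So $D$ is contractible. By (F4), the canonical map $D\to C_{p,q}$ is a homotopy equivalence relative to $K_{p,q}$.

The simplicial set $T_{p,q,\bullet}$ is the disjoint union, over all maps $u:K_{p,q}\to X$, of the singular complexes of the spaces of extensions of $u$ to $C_{p,q}$. Restriction to $D$ is a homotopy equivalence from such a space to
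$$\prod_{i,j}\{\text{maps }D_{ij}\to X\text{ equal to }u\text{ on }\partial D_{ij}\}.$$
Taking components gives (a).

Extending a map from $\partial I^{m+1}$ into one of these factors over $I^{m+1}$ amounts to extending a map $\partial(I^{m+1}\times I^2)\cong S^{m+2}\to X$ over the ball. For a 2-type this is possible whenever $m\ge1$. This gives (b). ∎

**Proposition 3.** *For every space $X$, the structure $\Pi X$ is a double groupoid with filling condition, and $N\Pi X=Q$. The functor $\Pi$ preserves weak equivalences.*

*Proof.* By Lemma 2(a), $Q$ satisfies the Segal condition in both variables. So it is the nerve of a double category with the same objects, arrows and squares as $\Pi X$. Pulling an arrow or square back along the map $(0,1,0):[2]\to[1]$, in either variable, exhibits a left inverse for it in that direction. Hence this double category is a double groupoid.

Its compositions and identities are those of $\Pi X$. Indeed, both sets of operations are natural in $X$, and every element of $Q_{p,q}$ is the image of the class of the identity map of $C_{p,q}$. It therefore suffices to compare the operations when $X=C_{p,q}$. This space is contractible, so two squares in it with the same four vertices are equal.

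A corner in $\Pi X$ is a map defined on three sides of $I^2$. It extends to $I^2$ by a retraction, so the filling condition holds.

For the last assertion we read off the homotopy groups of $\Pi X$.

- A corner from $u$ to $w$ is a path from $u(0)$ to $w(1)$. So $\pi_0\Pi X=\pi_0X$.
- At the base object $u$, the objects of $\Omega$ are the paths from $u(0)$ to $u(1)$. An arrow $v\to v'$ exists exactly when the loop $v\cdot\bar u\cdot u\cdot\bar v'$ bounds a disc. By (2), $v\mapsto v\cdot\bar u$ is a bijection $\pi_1(\Pi X,u)\to\pi_1(X,u(0))$.
- $\pi_2(\Pi X,u)$ consists of the classes of discs with the same boundary as the identity square. Gluing such a disc to the identity square along the boundary gives the usual bijection with $\pi_2(X,u(0))$.

These bijections are natural in $X$, so $\Pi$ preserves weak equivalences. ∎

There are two natural maps
$$SX\xleftarrow{\ \varepsilon\ }\operatorname{diag}TX\xrightarrow{\ \kappa\ }\operatorname{diag}N\Pi X.$$
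The map $\varepsilon$ restricts $F$ to $\Delta^n\times\{(o,o)\}$. The map $\kappa$ sends $F$ to the class of $F(z,-)$, for any $z$.

**Proposition 4.** *The map $\varepsilon$ is always a weak equivalence. If $X$ is a 2-type, so is $\kappa$.*

*Proof.* The claim about $\kappa$ follows from Lemma 2(b) and (F1).

For $\varepsilon$, fix $p\ge-1$ and $n\geq 0$. The star $Y_q$ consists of $q+1$ copies of $Y_0=I$ glued at $o$. Hence $T_{p,\bullet,n}$ is the Čech nerve of the restriction map $T_{p,0,n}\to T_{p,-1,n}$. This map is onto: for a fixed $z_0\in\Delta^n$, an element $F:\Delta^n\times Y_p\to X$ of $T_{p,-1,n}$ has the preimage
$$(z,y,t)\longmapsto F\big((1-t)z+tz_0,\;y\big),$$
which is independent of $z$ when $y$ is a tip or $t=1$. So $T_{p,\bullet,n}\to T_{p,-1,n}$ is a weak equivalence.

By symmetry, $T_{\bullet,-1,n}\to T_{-1,-1,n}=S_nX$ is also a weak equivalence. Now apply (F1) twice. ∎

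## 5. Comparing $G$ with $\Pi|G|$

In $\Pi X$ an arrow is determined by its endpoints. We enlarge $G\in\mathbf{DG}$ to a double groupoid $\widetilde G$ with the same property.

- An object is a triple $(x,h,v)$, where $x$ is an object of $G$, $h$ is a horizontal arrow into $x$, and $v$ is a vertical arrow into $x$.
- A horizontal arrow $(x,h,v)\to(x',h',v')$ is a horizontal arrow $f:x\to x'$ with $fh=h'$.
- A vertical arrow $(x,h,v)\to(x',h',v')$ is a vertical arrow $u:x\to x'$ with $uv=v'$.
- A square with four given sides is a square of $G$ with the underlying sides.

Compositions are those of $G$. Thus *a grid in $\widetilde G$ is a grid in $G$ together with a cone on each row and a cone on each column*. The construction is functorial, and there is a natural forgetful double functor $\rho:\widetilde G\to G$.

**Lemma 5.** *$\widetilde G$ satisfies the filling condition, and $\operatorname{diag}N\rho$ is a weak equivalence.*

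*Proof.* Given a corner from $(x,h,v)$ to $(x',h',v')$, fill the underlying corner in $G$. If the filler has top $f:x\to b$ and right side $w:b\to x'$, take $(b,fh,w^{-1}v')$ as the fourth vertex.

Factor $\rho$ as $\widetilde G\to G'\to G$, where $G'$ is defined like $\widetilde G$ but without the arrows $v$. Its grids carry cones on the rows only. Each functor $\mathcal V_p(G')\to\mathcal V_p(G)$ is surjective on objects, because every row has a cone. It is fully faithful, because no condition relates the cones on different rows. For the same reasons applied to columns, each $\mathcal H_q(\widetilde G)\to\mathcal H_q(G')$ is an equivalence. Apply (F3) and (F1). ∎

We now construct a double functor $\widetilde G\to\Pi|G|$. It will send $(x,h,v)$ to the path that runs forwards along $v$ and then backwards along $h$.

**Proposition 6.** *There is a natural weak equivalence $\theta:\widetilde G\to\Pi|G|$.*

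*Proof.* Let $\hat\Delta^p\supset\Delta^p$ be the simplex with vertices $*,0,\dots,p$, and put
$$M_{p,q}=(\Delta^p\times\Delta^q)\cup(\hat\Delta^p\times[q])\cup([p]\times\hat\Delta^q)\ \subset\ \hat\Delta^p\times\hat\Delta^q.$$
By (F1), a grid $\xi\in N_{p,q}\widetilde G$ gives a map $\hat\xi:M_{p,q}\to|G|$. On the three pieces it is given by the underlying grid, the cones on the rows, and the cones on the columns. This assignment is compatible with the simplicial operators and natural in $G$.

Write $\langle x,y\rangle_\lambda=(1-\lambda)x+\lambda y$. For $s\in I$ put $s'=\min(2s,1)$ and $s''=\max(2s-1,0)$. Define $\mu:\Delta^p\times\Delta^q\times C_{p,q}\to M_{p,q}$ by
$$\mu\big(z,w;(i,s),(j,t)\big)=\Big(\big\langle\langle z,*\rangle_{t''},\,i\big\rangle_{s'}\,,\ \big\langle\langle w,*\rangle_{s''},\,j\big\rangle_{t'}\Big).$$
The value is independent of $i$ when $s=0$ and of $j$ when $t=0$, so $\mu$ is well defined and continuous. It lies in $M_{p,q}$: the first coordinate is $i$ if $s\ge\frac12$, the second is $j$ if $t\ge\frac12$, and otherwise the point is in $\Delta^p\times\Delta^q$. Moreover:

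1. $\mu$ is natural in $[p]$ and $[q]$, since the simplicial operators act affinely and fix $*$.
2. On $K_{p,q}$, where $s=1$ or $t=1$, it is independent of $(z,w)$. Its value there is $(i,\langle *,j\rangle_{t'})$ or $(\langle *,i\rangle_{s'},j)$ respectively.
3. $\mu(z,w;o,o)=(z,w)$.

By property 2, the class
$$\theta(\xi)=\big[\hat\xi\circ\mu(z,w;-)\big]\in N_{p,q}\Pi|G|$$
does not depend on the point $(z,w)$ of the path-connected prism. By property 1, these classes define a map of nerves. By (F3), this map comes from a double functor $\theta$, which is natural in $G$.

Properties 1 and 2 also give a simplicial map
$$\Theta:\operatorname{diag}N\widetilde G\to\operatorname{diag}T|G|,\qquad \Theta(\xi)(z,c)=\hat\xi\big(\mu(z,z;c)\big),$$
and by construction $\kappa\Theta=\operatorname{diag}N\theta$. By property 3 and (F1), $\varepsilon\Theta$ is the composite
$$\operatorname{diag}N\widetilde G\xrightarrow{\ \operatorname{diag}N\rho\ }\operatorname{diag}NG\longrightarrow S|G|,$$
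which is a weak equivalence by Lemma 5 and (F2).

The space $|G|$ is a 2-type by Proposition 1, so $\varepsilon$ and $\kappa$ are weak equivalences by Proposition 4. Hence $\Theta$ is a weak equivalence, and so is $\operatorname{diag}N\theta=\kappa\Theta$. By Proposition 1, so is $\theta$. ∎

## 6. Proof of the theorem

By Propositions 1 and 3, both functors preserve weak equivalences, so they descend to the localizations. By Proposition 1, realization takes values in 2-types.

Lemma 5 and Propositions 1 and 6 give natural weak equivalences in $\mathbf{DG}$,
$$G\xleftarrow{\ \rho\ }\widetilde G\xrightarrow{\ \theta\ }\Pi|G|.$$
They define a natural isomorphism $\mathrm{id}\cong\Pi\,|{-}|$ on $\mathrm{Ho}(\mathbf{DG})$.

For a 2-type $X$, Proposition 4 and (F2) give weak equivalences
$$X\longleftarrow|SX|\xleftarrow{\ |\varepsilon|\ }|\operatorname{diag}TX|\xrightarrow{\ |\kappa|\ }|\Pi X|,$$
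natural for continuous maps between 2-types. By (F2), every morphism of $\mathrm{Ho}(2\text{-types})$ is a zigzag $X\leftarrow|SX|\to X'$ of such maps. So these weak equivalences define a natural isomorphism $\mathrm{id}\cong|\Pi(-)|$ on $\mathrm{Ho}(2\text{-types})$. ∎
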